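\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
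\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Morita equivalence and superactivation]{Morita equivalence and multipartite superactivation of zero-error capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 81P45, 46L07, 47L25, 94A24}
\thanks{{\it Key words and phrases:} Noncommutative graphs, Morita equivalence, zero-error capacity, superactivation, transitive operator spaces.}

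\begin{abstract}
We determine how the zero-error classical capacities of finitely many quantum channels can combine. For every $k$ we construct $k$ explicit channels which, used once together, transmit a quantum system perfectly, while no $k-1$ of them can transmit one bit without error in any number of uses. This settles the problem of multipartite superactivation for the asymptotic zero-error capacities. More generally, we show that time sharing is the only source of linear inequalities between joint zero-error classical capacities, and that the numbers of uses for which communication is possible can form any upward closed set not containing zero. We also prove that, in input dimension $16$, a channel of zero-error quantum capacity at least one may need arbitrarily many uses to send its first error-free bit. The method is to build noncommutative graphs that contain Morita equivalent copies of two different operator spaces, and to choose between the copies according to the channels that are present.
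\end{abstract}

\maketitle

\section{Introduction}

\subsection{Noncommutative graphs and superactivation}
Error-free communication through a quantum channel is governed by an operator system $\S$, the noncommutative graph of the channel \cite{DSW13}. The independence number $\alpha(\S)$ counts the classical messages that one use can carry. The growth rate of $\alpha(\S^{\otimes n})$ is the zero-error classical capacity $C_0(\S)$, and the analogous rate for quantum messages is denoted by $Q_0(\S)$. One always has $Q_0\leq C_0$.

For the classical channels of Shannon \cite{Sha56}, the vanishing of $C_0$ is a simple matter. It can be read off from a single use, and it is inherited by products. Both statements fail for quantum channels. Duan \cite{Dua09} found a channel that sends nothing in one use and a bit in two. Cubitt, Chen and Harrow \cite{CCH11} proved that two channels with $C_0=0$ can have positive joint capacity, an effect known as \emph{superactivation}. Cubitt and Smith \cite{CS12} showed that such a pair can even have $Q_0>0$. These two asymptotic results are obtained by a genericity argument. Explicit examples for the one-shot capacities were given by Shirokov and Shulman \cite{SS15}. For recent work on superadditivity and on computability of zero-error quantities, see \cite{ACADM26, BMZ26}.

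The results just described concern two channels, or two uses of one channel. Shirokov \cite{Shi15a} formulated the general problem of \emph{$k$-partite superactivation}: find $k$ channels whose product has positive capacity, although every proper subproduct has capacity zero. He constructed an example with $k=3$ for the one-shot quantum zero-error capacity. To our knowledge, no example was known for $C_0$ or for $Q_0$ for any $k\geq 3$. The difficulty is that one has to control all tensor powers of $k$ different subproducts at once.

A related problem is to bound the number of uses after which a positive capacity becomes visible. No absolute bound exists for the ordinary quantum capacity \cite{CEM15}. Shirokov \cite{Shi15b} showed that none exists for error-free quantum messages, even in input dimension four. For classical messages we know of no earlier example in which more than two uses are required.

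\subsection{Morita equivalence}
Eleftherakis, Kakariadis and Todorov \cite{EKT21} introduced Morita equivalence for operator systems, implemented by ternary rings of operators (TROs). Chatzinikolaou, Hoefer, Koutsonikos-Kouloumpis and Paraskevas \cite{CHKP26} developed this theory for quantum graphs. They showed that an irreducibly acting quantum graph is a full pullback of a skeleton, from which it is recovered by amplification. They also showed that the independence number and the Shannon capacity of noncommutative graphs are invariant under TRO-equivalence \cite[Theorem D]{CHKP26}. The invariance of the capacity rests on the fact that TRO-equivalences can be tensored.

We apply a one-sided form of this invariance to subspaces of a graph, which need not contain the identity. For selfadjoint subspaces $\R\subseteq\B(H)$ and $\L\subseteq\B(L)$, consider
\[
\R[\L]:=\R\otimes\B(L)+\B(H)\otimes\L.
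\]
The first summand is Morita equivalent to $\R$ and the second to $\L$. Hence, in any tensor product, an upper bound for $\alpha$ is obtained by replacing $\R[\L]$ with either space, as we please. On the other hand, $\R[\L]$ is as useful as $\R$ once it is accompanied by a graph orthogonal to $\L$. We think of $\L$ as a lock and of such a graph as its key. The space $\R$ can itself be the key to a further lock, so the construction can be iterated.

\subsection{Superactivation via Morita equivalence}
Given noncommutative graphs $\S_1,\dots,\S_k$ and $\bn=(n_1,\dots,n_k)\in\bN_0^k$, we write
\[
\S^{\bn}:=\S_1^{\otimes n_1}\otimes\cdots\otimes\S_k^{\otimes n_k}.
\]
A graph is called \emph{rational} if it is spanned by matrices with rational entries. Our first result says that superactivation occurs in every pattern that monotonicity allows.

\medskip
\noindent
{\bf Theorem A.} (Theorem \ref{T:patterns})
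{\it Let $U\subseteq\bN_0^k\setminus\{0\}$ be upward closed and let $d\geq2$. There are explicit rational noncommutative graphs $\S_1,\dots,\S_k$ such that:
\begin{enumerate}
\item if $\bn\in U$, then one use of $\S^{\bn}$ transmits a $d$-dimensional quantum system perfectly;
\item if $\bn\notin U$, then $\alpha(\S^{\bn})=1$.
\end{enumerate}}
\medskip

Taking $U=\{\bn: n_i\geq1\text{ for all }i\}$ gives $k$-partite superactivation of $C_0$ and $Q_0$ simultaneously. For $d=2$ the input dimensions are then at most $16$, whatever the value of $k$. Taking $k=1$ gives a channel that first communicates at any prescribed number of uses.

We can also prescribe the values of the capacities. For $I\subseteq[k]$ put $f(I)=C_0(\bigotimes_{i\in I}\S_i)$. Dividing the available uses among smaller groups of channels gives the \emph{time-sharing inequalities}
\begin{equation}\label{eq:time}
f(I)\geq\sum_{\emptyset\neq J\subseteq I}\lambda_Jf(J)
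\quad\text{whenever }\lambda_J\geq0\text{ and }\sum_{J\ni i}\lambda_J\leq1\text{ for all }i\in I.
\end{equation}
Up to scale, nothing else is true in general.

\medskip
\noindent
{\bf Theorem B.} (Theorem \ref{T:values}, Corollary \ref{C:cone})
{\it Let $F$ be the minimum of finitely many linear forms on $\bN_0^k$ with non-negative integer coefficients. There are explicit rational noncommutative graphs $\S_1,\dots,\S_k$ such that
\[
\alpha(\S^{\bn})=2^{F(\bn)}\qand C_0(\S^{\bn})=F(\bn)\quad\text{for all }\bn\in\bN_0^k.
\]
Consequently, a rational-valued set function $f$ with $f(\emptyset)=0$ has a positive multiple of the form $I\mapsto C_0(\bigotimes_{i\in I}\S_i)$ if and only if it satisfies \eqref{eq:time}.}
\medskip

In Theorem A, delaying the first bit costs input dimension. Our last result shows that a long delay is possible in a fixed dimension, and that it can hide almost the largest capacity which that dimension permits.

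\medskip
\noindent
{\bf Theorem C.} (Theorem \ref{T:fixed}, Corollary \ref{C:fixed})
{\it Let $d\geq2$. For every $n$ there is a noncommutative graph $\S\subseteq M_{4d+8}$ such that
\[
\alpha(\S^{\otimes n})=1\qand Q_0(\S)\geq\log_2d.
\]
Moreover, the graphs in $M_{4d+8}$ with $C_0=0$ do not form a semialgebraic set.}
\medskip

Several ingredients come from earlier work. Pairing a subspace with its orthogonal complement through a maximally entangled vector is the mechanism of \cite{Dua09, CCH11, CS12}. The graph $(\bC I_d)[\sltwo]$ is, in substance, the channel of Duan \cite{Dua09} that is activated by one noiseless qubit. We replace the genericity argument of \cite{CCH11} by reduction modulo primes, with one prime for each way in which a group of channels can fall short. A similar allocation of primes was used by Alon and Lubetzky \cite{AL07} for unions of classical channels. Corollary \ref{C:cone} uses the description of totally balanced games as minima of additive ones \cite{KZ82}. The idea of a small deformation that accumulates over many uses, on which Theorem C relies, is taken from \cite{Shi15b}.

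\subsection{Contents}
Section \ref{S:prelim} fixes notation and proves the one-sided form of Morita invariance that we need. In Section \ref{S:main} we construct the locks and their keys, assemble them into chains, and prove Theorems A and B. Section \ref{S:fixed} contains the proof of Theorem C.

\section{Preliminaries}\label{S:prelim}

\subsection{Operator systems and TROs}
All Hilbert spaces are non-zero and finite-dimensional, with inner products linear in the second variable. We write $\eps_{ij}$ for matrix units, $D_n$ for the diagonal subalgebra of $M_n$, and $x^T$ for the transpose of $x$. Square brackets around a set of vectors or operators denote its linear span, except that $[n]=\{1,\dots,n\}$ for an integer $n$. Logarithms are in base two. Tensor products that differ only in the order of the factors are identified, and the empty tensor product is $\bC$.

An \emph{operator system} is a selfadjoint subspace of $\B(H)$ containing $I_H$. A \emph{TRO} is a subspace $\M\subseteq\B(H,K)$ with $\M\M^*\M\subseteq\M$. Selfadjoint subspaces $\X\subseteq\B(H)$ and $\Y\subseteq\B(K)$ are \emph{TRO-equivalent} if there is a TRO $\M$ with $[\M H]=K$ and $[\M^*K]=H$ such that
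\[
\M\X\M^*\subseteq\Y\qand\M^*\Y\M\subseteq\X.
\]
For operator systems, it is enough to find a subspace $\M$ with these four properties \cite[Proposition 2.1]{CHKP26}. We shall only use two of them.

\begin{definition}
Let $\X\subseteq\B(H)$ and $\Y\subseteq\B(K)$ be selfadjoint subspaces. We say that $\Y$ \emph{contains a Morita copy} of $\X$, and write $\X\sqsubseteq\Y$, if there is a subspace $\M\subseteq\B(H,K)$ such that $[\M H]=K$ and $\M\X\M^*\subseteq\Y$.
\end{definition}

\begin{lemma}\label{L:morita}
The following hold:
\begin{enumerate}
\item The relation $\sqsubseteq$ is a preorder, and $\X\subseteq\Y$ implies $\X\sqsubseteq\Y$.
\item If $\X\sqsubseteq\Y$ and $\X'\sqsubseteq\Y'$, then $\X\otimes\X'\sqsubseteq\Y\otimes\Y'$.
\item $\X\sqsubseteq\X\otimes\B(L)$ for every Hilbert space $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
An inclusion is implemented by $\bC I_H$. If $\M$ implements $\X\sqsubseteq\Y$ and $\M'$ implements $\Y\sqsubseteq\Z$, then $[\M'\M]$ implements $\X\sqsubseteq\Z$. For (ii), take the tensor product of the two implementing spaces. For (iii), take the TRO $I_H\otimes\B(\bC,L)$, which in fact implements a TRO-equivalence.
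\end{proof}

\subsection{Noncommutative graphs and zero-error capacities}
The \emph{noncommutative graph} of a channel with Kraus operators $v_1,\dots,v_r$ is the operator system $\spn\{v_i^*v_j:i,j\in[r]\}$. The graph of a product of channels is the tensor product of their graphs. Every operator system in $\B(H)$ is the graph of a channel with input space $H$ \cite[Lemma 2]{Dua09}. We may therefore work with operator systems throughout.

For a selfadjoint subspace $\X\subseteq\B(H)$, let $\alpha(\X)$ be the supremum of those $N$ for which there are non-zero vectors $\xi_1,\dots,\xi_N\in H$ with
\[
\sca{\xi_i,x\xi_j}=0\quad\text{for all }x\in\X\text{ and }i\neq j.
\]
Such a family is called \emph{independent}. For an operator system this is the usual independence number. Taking tensor products of independent families shows that $\alpha(\X\otimes\Y)\geq\alpha(\X)\alpha(\Y)$.

A subspace $\X\subseteq\B(H)$ is \emph{transitive} if for all non-zero $\xi,\eta\in H$ there is $x\in\X$ with $\sca{\eta,x\xi}\neq0$; see \cite{DMR08, SS15}. A selfadjoint subspace is transitive precisely when $\alpha(\X)=1$. Testing on product vectors shows that the factors of a transitive tensor product are transitive.

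We write $\X\to\Y$ if $V^*\X V\subseteq\Y$ for some isometry $V$. This is a preorder compatible with tensor products. It satisfies $\X\otimes\Z\to\X$, and $\X\to\Y$ implies $\alpha(\X)\geq\alpha(\Y)$. Put $\I_d:=\bC I_d\subseteq M_d$. By the Knill--Laflamme conditions \cite{KL97}, one use of a channel with graph $\S$ transmits a $d$-dimensional quantum system perfectly if and only if $\S\to\I_d$. Let $\kappa(\S)$ be the largest such $d$, so that $\kappa(\S)\leq\alpha(\S)$. The zero-error capacities are
\[
C_0(\S)=\lim_{n}\tfrac1n\log\alpha(\S^{\otimes n})\qand Q_0(\S)=\lim_n\tfrac1n\log\kappa(\S^{\otimes n}).
\]
By Fekete's lemma, both limits exist and equal the corresponding suprema.

The next proposition is a one-sided, non-unital version of the invariance of $\alpha$ in \cite[Theorem D]{CHKP26}.

\begin{proposition}\label{P:mono}
If $\X\sqsubseteq\Y$, then $\alpha(\Y)\leq\alpha(\X)$. In particular, if $\X$ is transitive then so is $\Y$.
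\end{proposition}

\begin{proof}
Let $\M\subseteq\B(H,K)$ implement $\X\sqsubseteq\Y$, and let $\xi_1,\dots,\xi_N\in K$ be independent for $\Y$. Since $[\M H]=K$, there are $a_i\in\M$ with $a_i^*\xi_i\neq0$. For $x\in\X$ and $i\neq j$ we have
\[
\sca{a_i^*\xi_i,x\,a_j^*\xi_j}=\sca{\xi_i,(a_ixa_j^*)\xi_j}=0,
\]
because $a_ixa_j^*\in\Y$. Thus the vectors $a_i^*\xi_i$ are independent for $\X$.
\end{proof}

\begin{lemma}\label{L:count}
If $\Z\subseteq\B(K)$ is selfadjoint and transitive, then $\alpha(D_N\otimes\Z)\leq N$.
\end{lemma}

\begin{proof}
Among any $N+1$ non-zero vectors of $\bC^N\otimes K=K^N$, two have a non-zero component in the same position $b$. By transitivity, some $\eps_{bb}\otimes z$ with $z\in\Z$ has a non-zero matrix coefficient between them.
\end{proof}

The \emph{join} $\S_1\vee\cdots\vee\S_r$ of operator systems $\S_j\subseteq\B(H_j)$ consists of the operators on $H_1\oplus\cdots\oplus H_r$ whose $j$-th diagonal block lies in $\S_j$ for every $j$. The off-diagonal blocks are arbitrary. It is an operator system, and $\S_1\vee\cdots\vee\S_r\to\S_j$ for every $j$.

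\begin{lemma}\label{L:join}
Consider a tensor product of joins. If every tensor product obtained by selecting one summand from each join is transitive, then the original product is transitive.
\end{lemma}

\begin{proof}
By treating one factor at a time, it suffices to prove the following: if $\S_j\otimes\Z$ is transitive for every $j$, then so is $(\S_1\vee\cdots\vee\S_r)\otimes\Z$. Here $\Z\subseteq\B(K)$, and $\Z$ is transitive by the hypothesis.

Let $\xi,\eta\in\bigoplus_j(H_j\otimes K)$ be non-zero, and choose non-zero components $\xi_j$ and $\eta_l$. If $j=l$, we use the transitivity of $\S_j\otimes\Z$, placed in the block $(j,j)$. If $j\neq l$, choose $u\in H_j$ and $v\in H_l$ such that $\xi':=(u^*\otimes I)\xi_j$ and $\eta':=(v^*\otimes I)\eta_l$ are non-zero. Choose $z\in\Z$ with $\sca{\eta',z\xi'}\neq0$. The operator $vu^*$ is off-diagonal, so it belongs to the join, and $\sca{\eta,(vu^*\otimes z)\xi}=\sca{\eta',z\xi'}\neq0$.
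\end{proof}

\section{Superactivation via Morita equivalence}\label{S:main}

This section has three steps. We first record the two properties of the spaces $\R[\L]$. We then exhibit a family of locks and keys in $M_4$ whose tensor products can be controlled modulo a prime. Finally, we arrange them in chains and deduce Theorems A and B.

\subsection{Locks and keys}

\begin{definition}
For selfadjoint subspaces $\R\subseteq\B(H)$ and $\L\subseteq M_N$, set
\[
\R[\L]:=\R\otimes M_N+\B(H)\otimes\L.
\]
An operator system $\K\subseteq M_N$ is a \emph{key} for $\L$ if $\Tr(xy^T)=0$ for all $x\in\L$ and $y\in\K$.
\end{definition}

The space $\R[\L]$ is selfadjoint, and it is an operator system whenever $\R$ is.

\begin{proposition}\label{P:lock}
With the notation above, the following hold:
\begin{enumerate}
\item $\R\sqsubseteq\R[\L]$ and $\L\sqsubseteq\R[\L]$.
\item If $\K$ is a key for $\L$, then $\R[\L]\otimes\K\to\R$.
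\end{enumerate}
\end{proposition}

\begin{proof}
Item (i) follows by applying Lemma \ref{L:morita} to each summand. For (ii), let $\omega=N^{-1/2}\sum_ie_i\otimes e_i$ and define an isometry by $V\xi=\xi\otimes\omega$. Then
\[
V^*(b\otimes x\otimes y)V=\tfrac1N\Tr(xy^T)\,b\quad\text{for }b\in\B(H)\text{ and }x,y\in M_N.
\]
Let $y\in\K$. The right hand side belongs to $\R$ if $b\in\R$, and it is zero if $x\in\L$.
\end{proof}

We now construct the locks and keys. Index the rows and columns of $M_4$ by $0,1,2,3$, and set
\[
h_m:=\sum_{i-j=m}(-1)^j\eps_{ij}\quad\text{for }-3\leq m\leq3.
\]
Note that $h_{-m}=(-1)^mh_m^T$. Define also
\[
g_0:=\diag(1,1,-1,-1),\quad g_1:=\eps_{10}-\eps_{32},\quad g_2:=\eps_{20}+\eps_{31},\quad g_3:=\eps_{10}+2\eps_{21}+\eps_{32},
\]
and $g_{-m}:=(-1)^mg_m^T$ for $m=1,2,3$.

The fifteen real matrices $I_4$, $h_m$, $g_m$ are pairwise orthogonal for the Hilbert--Schmidt inner product. Indeed, each is supported on a single diagonal. On the main diagonal they give $(1,1,1,1)$, $(1,-1,1,-1)$ and $(1,1,-1,-1)$. On the first subdiagonal they give $(1,-1,1)$, $(1,0,-1)$ and $(1,2,1)$, and on the second they give $(1,-1)$ and $(1,1)$. The third subdiagonal carries only $h_3$, and the superdiagonals follow by transposition. The ratios $\gamma_m:=\|h_m\|_2^2/\|g_m\|_2^2$ are
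\[
\gamma_0=1,\qquad\gamma_{\pm1}=\tfrac32,\qquad\gamma_{\pm2}=1,\qquad\gamma_{\pm3}=\tfrac16.
\]
For a non-zero rational number $t$, put
\[
\K_t:=\bC I_4+\spn\{h_m+tg_m:|m|\leq3\}\qand\L_t:=\spn\{h_m-t^{-1}\gamma_mg_m:|m|\leq3\}.
\]

\begin{lemma}\label{L:key}
The space $\L_t$ is selfadjoint, and $\K_t$ is an operator system which is a key for $\L_t$.
\end{lemma}

\begin{proof}
In both spanning families, the adjoint of the matrix with index $m$ is $(-1)^m$ times the matrix with index $-m$. Next,
\[
\Tr\big((h_m-t^{-1}\gamma_mg_m)(h_m+tg_m)^T\big)=\|h_m\|_2^2-\gamma_m\|g_m\|_2^2=0.
\]
All other pairings between the two spanning families vanish by orthogonality.
\end{proof}

Write $v_p$ for the $p$-adic valuation on $\bQ$.

\begin{definition}
Let $p\geq5$ be a prime. A selfadjoint subspace $\Y$ is \emph{$p$-regular} if $\K_t\sqsubseteq\Y$ for some $t$ with $v_p(t)>0$, or $\L_t\sqsubseteq\Y$ for some $t$ with $v_p(t)<0$.
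\end{definition}

\begin{proposition}\label{P:regular}
For a fixed prime $p\geq5$, every tensor product of $p$-regular spaces is transitive.
\end{proposition}

\begin{proof}
By Lemma \ref{L:morita} and Proposition \ref{P:mono}, it suffices to consider $\X_1\otimes\cdots\otimes\X_n$, where each $\X_s$ is either some $\K_t$ with $v_p(t)>0$ or some $\L_t$ with $v_p(t)<0$. Let $\bZ_{(p)}$ be the ring of rationals with non-negative valuation. It contains every $\gamma_m$, as $p\geq5$. Hence, in both cases, $\X_s$ contains for each $m$ a matrix $h_m^{(s)}$ with entries in $\bZ_{(p)}$ which is congruent to $h_m$ modulo $p$.

By Chevalley's extension theorem \cite[Theorem 10.2]{Mat86}, the field $\bC$ has a valuation ring $O\supseteq\bZ_{(p)}$ whose maximal ideal contains $p$. Let $E$ be its residue field, and denote reduction to $E$ by a tilde.

Let $\xi,\eta\in(\bC^4)^{\otimes n}$ be non-zero. Set $x=\xi$, and let $y$ be the entrywise complex conjugate of $\eta$. After dividing each of $x$ and $y$ by one of its coordinates of least valuation, we may assume that both have coordinates in $O$ and that $\tilde x,\tilde y\neq0$. For $\mathbf m\in\{-3,\dots,3\}^n$ put
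\[
c_{\mathbf m}:=y^T\big(h^{(1)}_{m_1}\otimes\cdots\otimes h^{(n)}_{m_n}\big)x\in O.
\]
We must show that some $c_{\mathbf m}$ is non-zero. By the definition of $h_m$,
\[
\sum_{\mathbf m}\tilde c_{\mathbf m}z^{\mathbf m}=\Big(\sum_{\mathbf i}\tilde y_{\mathbf i}z^{\mathbf i}\Big)\Big(\sum_{\mathbf j}(-1)^{j_1+\cdots+j_n}\tilde x_{\mathbf j}z^{-\mathbf j}\Big)
\]
in $E[z_1^{\pm1},\dots,z_n^{\pm1}]$, where $\mathbf i$ and $\mathbf j$ range over $\{0,1,2,3\}^n$. Both factors are non-zero and this ring is an integral domain. Hence $\tilde c_{\mathbf m}\neq0$ for some $\mathbf m$.
\end{proof}

\subsection{Chains}

\begin{definition}
Let $\R$ be a selfadjoint subspace, let $\ell\geq1$, and let $t_1,\dots,t_{\ell-1}$ be non-zero rationals. Put $\R_j:=\K_{t_j}$ for $j<\ell$ and $\R_\ell:=\R$. The \emph{chain} of length $\ell$ with \emph{target} $\R$ and parameters $t_j$ consists of the \emph{links}
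\[
\C_1:=\R_1\qand\C_j:=\R_j[\L_{t_{j-1}}]\quad\text{for }2\leq j\leq\ell.
\]
A prime $p\geq5$ \emph{cuts the chain at} $c\in[\ell]$ if
\[
v_p(t_j)>0\text{ for }1\leq j<c\qand v_p(t_j)<0\text{ for }c\leq j<\ell.
\]
\end{definition}

If the target is an operator system, then so is every link.

\begin{proposition}\label{P:chain}
For a chain as above, the following hold:
\begin{enumerate}
\item $\C_1\otimes\cdots\otimes\C_\ell\to\R$.
\item If $p$ cuts the chain at $c$, then $\C_j$ is $p$-regular for every $j\neq c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{L:key} and Proposition \ref{P:lock}(ii), we have $\R_{j-1}\otimes\C_j\to\R_j$ for $2\leq j\leq\ell$. Induction gives $\C_1\otimes\cdots\otimes\C_j\to\R_j$ for every $j$.

(ii) We use Proposition \ref{P:lock}(i). If $j<c$, then $\K_{t_j}\sqsubseteq\C_j$ and $v_p(t_j)>0$. If $j>c$, then $\L_{t_{j-1}}\sqsubseteq\C_j$ and $v_p(t_{j-1})<0$.
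\end{proof}

\subsection{Patterns of superactivation}

\begin{theorem}\label{T:patterns}
Let $U\subseteq\bN_0^k\setminus\{0\}$ be upward closed for the coordinatewise order, and let $d\geq2$. There are rational noncommutative graphs $\S_1,\dots,\S_k$ such that $\S^{\bn}\to\I_d$ for $\bn\in U$, and $\alpha(\S^{\bn})=1$ for $\bn\notin U$.
\end{theorem}

\begin{proof}
If $U$ is empty, take $\S_i=\bC$ for all $i$. Otherwise, by Dickson's lemma $U$ has finitely many minimal elements $u^1,\dots,u^r$. Put $\ell_s:=u^s_1+\cdots+u^s_k\geq1$. Choose distinct primes $p_{\mathbf c}\geq5$ indexed by $\mathbf c\in[\ell_1]\times\cdots\times[\ell_r]$, and set
\begin{equation}\label{eq:param}
t^s_j:=\prod_{\mathbf c\,:\,c_s>j}p_{\mathbf c}\ \cdot\prod_{\mathbf c\,:\,c_s\leq j}p_{\mathbf c}^{-1}\quad\text{for }s\in[r]\text{ and }1\leq j<\ell_s.
\end{equation}
Let $\C^s_1,\dots,\C^s_{\ell_s}$ be the chain with target $\I_d$ and parameters $t^s_j$. By construction, $p_{\mathbf c}$ cuts the $s$-th chain at $c_s$, for all $s$ simultaneously.

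Assign the links to the indices $1,\dots,k$ so that $i$ receives exactly $u^s_i$ links of the $s$-th chain. Let $\S_i$ be the join of all links assigned to $i$, and let $\S_i=\bC$ if there are none. These are rational operator systems.

Suppose that $\bn\in U$, so that $\bn\geq u^s$ for some $s$. Compress $u^s_i$ of the copies of $\S_i$ to the links of the $s$-th chain assigned to $i$, and discard the remaining copies. By Proposition \ref{P:chain}(i),
\[
\S^{\bn}\to\C^s_1\otimes\cdots\otimes\C^s_{\ell_s}\to\I_d.
\]

Suppose that $\bn\notin U$. Select one link from each non-trivial factor of $\S^{\bn}$, in any way. For every $s$ there is an $i$ with $n_i<u^s_i$, so some link $\C^s_{c_s}$ of the $s$-th chain is never selected. Let $\mathbf c=(c_1,\dots,c_r)$. By Proposition \ref{P:chain}(ii), all selected links are $p_{\mathbf c}$-regular. Their tensor product is therefore transitive, by Proposition \ref{P:regular}. Since the selection was arbitrary, Lemma \ref{L:join} shows that $\S^{\bn}$ is transitive.
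\end{proof}

\begin{corollary}\label{C:kpartite}
Let $k,d\geq2$.
\begin{enumerate}
\item There are rational graphs $\S_1\subseteq M_4$, $\S_2,\dots,\S_{k-1}\subseteq M_{16}$ and $\S_k\subseteq M_{4d}$ such that
\[
Q_0(\S_1\otimes\cdots\otimes\S_k)\geq\log d\qand C_0\Big(\bigotimes_{i\in I}\S_i\Big)=0\ \text{ for every }I\subsetneq[k].
\]
\item There is a rational graph $\S\subseteq M_{16k+4d-28}$ with $\alpha(\S^{\otimes(k-1)})=1$ and $\S^{\otimes k}\to\I_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply the construction above to the set $U\subseteq\bN_0^k$ with the single minimal element $(1,\dots,1)$, assigning the $i$-th link to $i$. If $I\neq[k]$, no multiple of the indicator vector of $I$ lies in $U$. For (ii), apply it to $U=\{k,k+1,\dots\}\subseteq\bN_0$. In both cases there is one chain, whose links act on spaces of dimensions $4,16,\dots,16,4d$.
\end{proof}

\begin{example}
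For $k=d=2$, the primes $5$ and $7$ give
\[
\S_1=\K_{7/5}\subseteq M_4\qand\S_2=\I_2\otimes M_4+M_2\otimes\L_{7/5}\subseteq M_8.
\]
Here $\S_1$ is $7$-regular and $\S_2$ is $5$-regular, so $C_0(\S_1)=C_0(\S_2)=0$. One use of $\S_1\otimes\S_2$ transmits a qubit. This is an explicit instance of the phenomenon whose existence was proved in \cite{CS12}.
\end{example}

\subsection{The values of joint capacities}
To obtain exact values we use a chain whose target is zero, and we let every link guard the same classical bit.

\begin{theorem}\label{T:values}
Let $a^1,\dots,a^\ell\in\bN_0^k$ and $F(\bn):=\min_{j\in[\ell]}\sum_ia^j_in_i$. There are rational noncommutative graphs $\S_1,\dots,\S_k$ such that $\alpha(\S^{\bn})=2^{F(\bn)}$ and $C_0(\S^{\bn})=F(\bn)$ for all $\bn\in\bN_0^k$.
\end{theorem}

\begin{proof}
Choose distinct primes $p_1,\dots,p_\ell\geq5$ and put $t_j:=\prod_{c>j}p_c\cdot\prod_{c\leq j}p_c^{-1}$. Let $\C_j\subseteq\B(H_j)$ be the links of the chain with parameters $t_j$ and target $\{0\}\subseteq\B(\bC)$. The prime $p_c$ cuts this chain at $c$. By Proposition \ref{P:chain}(i), there is a unit vector $\zeta\in H_1\otimes\cdots\otimes H_\ell$ with
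\begin{equation}\label{eq:isotropic}
\sca{\zeta,x\zeta}=0\quad\text{for all }x\in\C_1\otimes\cdots\otimes\C_\ell.
\end{equation}
Consider the rational operator systems
\[
\A_j:=D_2[\C_j]=\begin{pmatrix}\B(H_j)&\C_j\\ \C_j&\B(H_j)\end{pmatrix}.
\]
We claim that
\begin{equation}\label{eq:min}
\alpha\big(\A_1^{\otimes N_1}\otimes\cdots\otimes\A_\ell^{\otimes N_\ell}\big)=2^{\min_jN_j}\quad\text{for all }N_1,\dots,N_\ell\in\bN_0.
\end{equation}

For the lower bound, let $\xi_b:=e_b^{\otimes\ell}\otimes\zeta$ for $b=1,2$. Given $x_j\in\A_j$, let $x_j'\in\C_j$ be its $(1,2)$-block. By \eqref{eq:isotropic},
\[
\sca{\xi_1,(x_1\otimes\cdots\otimes x_\ell)\xi_2}=\sca{\zeta,(x_1'\otimes\cdots\otimes x_\ell')\zeta}=0.
\]
Hence $\alpha(\A_1\otimes\cdots\otimes\A_\ell)\geq2$, and the lower bound follows from supermultiplicativity.

For the upper bound, fix $c\in[\ell]$. Proposition \ref{P:lock}(i) gives $D_2\sqsubseteq\A_c$, and $\C_j\sqsubseteq\A_j$ for $j\neq c$. Therefore, by Lemma \ref{L:morita},
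\[
D_{2^{N_c}}\otimes\Z\sqsubseteq\A_1^{\otimes N_1}\otimes\cdots\otimes\A_\ell^{\otimes N_\ell},\quad\text{where }\Z:=\bigotimes_{j\neq c}\C_j^{\otimes N_j}.
\]
The factors of $\Z$ are $p_c$-regular by Proposition \ref{P:chain}(ii), so $\Z$ is transitive by Proposition \ref{P:regular}. Proposition \ref{P:mono} and Lemma \ref{L:count} now bound the left hand side of \eqref{eq:min} by $2^{N_c}$. This proves the claim.

Finally, set $\S_i:=\bigotimes_j\A_j^{\otimes a^j_i}$. Then $\S^{\bn}$ is the product in \eqref{eq:min} with $N_j=\sum_ia^j_in_i$, so $\alpha(\S^{\bn})=2^{F(\bn)}$. The formula for $C_0$ follows because $F(m\bn)=mF(\bn)$.
\end{proof}

Call a function on the subsets of $[k]$ a \emph{capacity function} if it has the form $I\mapsto C_0(\bigotimes_{i\in I}\S_i)$ for some noncommutative graphs $\S_1,\dots,\S_k$.

\begin{corollary}\label{C:cone}
Every capacity function satisfies \eqref{eq:time}. Conversely, if $f$ is rational-valued, vanishes at $\emptyset$ and satisfies \eqref{eq:time}, then $Nf$ is a capacity function for some integer $N\geq1$. In particular, a homogeneous linear inequality holds for all capacity functions if and only if it follows from \eqref{eq:time} and $f(\emptyset)=0$.
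\end{corollary}

\begin{proof}
Let $f$ be a capacity function and write $\S_J=\bigotimes_{i\in J}\S_i$. It suffices to check \eqref{eq:time} for rational $\lambda_J$, with common denominator $N$, say. Discarding factors gives $\S_I^{\otimes N}\to\bigotimes_J\S_J^{\otimes N\lambda_J}$. Since $C_0$ is superadditive and $C_0(\S^{\otimes N})=NC_0(\S)$, we obtain \eqref{eq:time}.

Conversely, let $f$ be as in the statement, and note that $f\geq0$. Fix a non-empty set $I$. The maximum of $\sum_J\lambda_Jf(J)$ under the constraints in \eqref{eq:time} equals $f(I)$, as it is attained at $\lambda_I=1$. By linear programming duality, there are non-negative rationals $a^I_i$, for $i\in I$, such that
\[
\sum_{i\in I}a^I_i=f(I)\qand\sum_{i\in J}a^I_i\geq f(J)\ \text{ for all }J\subseteq I.
\]
Put $a^I_i:=\max f$ for $i\notin I$. The inequality then holds for all $J\subseteq[k]$, and so $f(J)=\min_I\sum_{i\in J}a^I_i$. Clear denominators and apply Theorem \ref{T:values}.

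For the last assertion, observe that \eqref{eq:time} need only be imposed at the finitely many vertices of the polytopes of admissible weights. Thus it defines a rational polyhedral cone, in which the rational points are dense.
\end{proof}

\begin{example}
Take $F(\bn)=\min\{2n_1+2n_2,\ 2n_1+2n_3,\ 2n_2+2n_3,\ n_1+n_2+n_3\}$. We obtain three channels, each of capacity zero. Any two of them have capacity exactly $2$, and all three have capacity exactly $3$, which is the least value allowed by \eqref{eq:time}.
\end{example}

\section{Superactivation in a fixed dimension}\label{S:fixed}

We now prove Theorem C. The construction has two parts. The first is a circle of graphs $\W_q\subseteq M_8$ whose parameters multiply under tensor products. The graph $\W_1$ has capacity zero, while $\W_{-1}$ transmits a qubit. The second is a lock which turns a single qubit into a positive rate.

The following lemma is the standard argument for unextendible product bases; compare \cite{Dua09, CCH11}.

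\begin{lemma}\label{L:rankone}
Suppose that $\X\subseteq M_N$ contains operators $b_sa_s^*$, for $s\in[2N-1]$, where any $N$ of the vectors $a_s$ are linearly independent and any $N$ of the vectors $b_s$ are linearly independent. Then $\X\otimes\Z$ is transitive for every transitive space $\Z\subseteq\B(K)$.
\end{lemma}

\begin{proof}
Let $\xi,\eta\in\bC^N\otimes K$ be non-zero. The vector $\xi_s:=(a_s^*\otimes I)\xi$ vanishes for at most $N-1$ values of $s$, and the same holds for $\eta_s:=(b_s^*\otimes I)\eta$. Pick $s$ for which both are non-zero. Then $\sca{\eta,(b_sa_s^*\otimes z)\xi}=\sca{\eta_s,z\xi_s}\neq0$ for some $z\in\Z$.
\end{proof}

Let $\sltwo\subseteq M_2$ be the traceless matrices and let $\T:=\spn\{I_2,\eps_{12},\eps_{21}\}$. In this section the rows and columns of $M_4$ are indexed by $J:=\{0,3,5,6\}\subseteq\bZ/7\bZ$. Put
\[
\P:=\big\{(\varphi(i-j))_{i,j\in J}:\varphi\colon\bZ/7\bZ\to\bC\big\}\subseteq M_4.
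\]

\begin{lemma}\label{L:three}
The spaces $\T$, $\sltwo$ and $\P$ satisfy the hypothesis of Lemma \ref{L:rankone}.
\end{lemma}

\begin{proof}
For $|\omega|=1$ let $a_\omega=(1,\omega)^T$. Then $a_\omega a_\omega^*\in\T$ and $a_{-\omega}a_\omega^*\in\sltwo$, and three distinct values of $\omega$ suffice. For $\P$, let $\omega=e^{2\pi\mathrm i/7}$ and $a_s=(\omega^{sj})_{j\in J}$ for $s\in[7]$, so that $a_sa_s^*\in\P$. Chebotar\"ev's theorem states that all minors of the Fourier matrix of a cyclic group of prime order are non-zero; see \cite{Tao05}. Hence any four of the $a_s$ are linearly independent.
\end{proof}

Every non-zero element of $\bZ/7\bZ$ is a difference of two elements of $J$ in exactly two ways. We deform $\P\otimes\T$ by giving the two ways different weights. For $q\in\bC\setminus\{0\}$ set
\begin{gather*}
x_0(q):=\diag(1,1,q,q),\qquad x_1(q):=\eps_{65}+q\eps_{06},\\
x_2(q):=\eps_{53}+q\eps_{05},\qquad x_4(q):=\eps_{36}+q\eps_{03}.
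\end{gather*}
The support of $x_m(q)$ is $\{(i,j)\in J\times J:i-j=m\}$. Let $w_1(q),\dots,w_{10}(q)\in M_4\otimes M_2$ be the matrices
\[
x_0(q)\otimes\eps_{12}\qand x_m(q)\otimes y\quad\text{for }m\in\{1,2,4\},\ y\in\{I_2,\eps_{12},\eps_{21}\},
\]
in a fixed order. Put $w_0(q):=I_8$ and $w_{-s}(q):=w_s(q^{-1})^T$ for $s\in[10]$, and define
\[
\W_q:=\spn\{w_s(q):-10\leq s\leq10\}\subseteq M_8.
\]
The twenty-one matrices $w_s(q)$ have pairwise disjoint supports, which do not depend on $q$. If $q$ lies on the unit circle $\bT$, then $w_{-s}(q)=w_s(q)^*$, and so $\W_q$ is an operator system.

\begin{proposition}\label{P:circle}
The following hold:
\begin{enumerate}
\item $\W_q\otimes\W_{q'}\to\W_{qq'}$ for all $q,q'\in\bT$.
\item $\W_{-1}\to\I_2$.
\item For every $n$, the set $E_n$ of those $q\in\bC\setminus\{0\}$ for which $\W_q^{\otimes n}$ is not transitive is a finite set of algebraic numbers, and $1\notin E_n$.
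\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $V\colon\bC^8\to\bC^8\otimes\bC^8$ send each standard basis vector $e$ to $e\otimes e$. Then $V^*(a\otimes b)V$ is the entrywise product of $a$ and $b$. The entrywise product of $w_s(q)$ and $w_{s'}(q')$ is $w_s(qq')$ if $s=s'$, and zero otherwise.

(ii) Let $u=\frac12(1,1,1,1)^T$ and $V\xi=u\otimes\xi$ for $\xi\in\bC^2$. The entries of each $x_m(-1)$ sum to zero, so $\sca{u,x_m(-1)u}=0$. Hence $V^*w_s(-1)V=0$ for $s\neq0$, and $V^*\W_{-1}V=\I_2$.

(iii) We have $\W_1=\P\otimes\T$. By Lemmas \ref{L:rankone} and \ref{L:three}, all its tensor powers are transitive, so $1\notin E_n$. Next, $q\in E_n$ if and only if the equations
\[
y^T\big(w_{s_1}(q)\otimes\cdots\otimes w_{s_n}(q)\big)x=0\qquad(-10\leq s_1,\dots,s_n\leq10)
\]
have a solution with $x\neq0$ and $y\neq0$. They are bilinear in $(x,y)$, with coefficients in $\bQ[q,q^{-1}]$. The main theorem of elimination theory \cite[Theorem 14.1]{Eis95} says that projection along a projective variety is a closed map. Thus $E_n$ is the common zero set of a family of Laurent polynomials with rational coefficients. As $1\notin E_n$, one of them is non-zero, and the claim follows.
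\end{proof}

\begin{theorem}\label{T:fixed}
Let $d\geq2$. For $q\in\bT$ set
\[
\S_q:=\W_q\vee\D\subseteq M_{4d+8},\quad\text{where }\D:=\I_{2d}[\sltwo]\subseteq M_{4d}.
\]
\begin{enumerate}
\item For every $n$, we have $\alpha(\S_q^{\otimes n})=1$ for all but finitely many $q\in\bT$.
\item If $q$ is transcendental, then $C_0(\S_q)=0$.
\item If $q$ is a root of unity of even order, then $Q_0(\S_q)\geq\log d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q\in\bT\setminus E_n$ and $0\leq m\leq n$. Then $\W_q^{\otimes m}$ is transitive, being a factor of $\W_q^{\otimes n}$. By Lemmas \ref{L:rankone} and \ref{L:three}, so is $\sltwo^{\otimes(n-m)}\otimes\W_q^{\otimes m}$. Since $\sltwo\sqsubseteq\D$, Lemma \ref{L:morita} and Proposition \ref{P:mono} show that $\D^{\otimes(n-m)}\otimes\W_q^{\otimes m}$ is transitive. By Lemma \ref{L:join}, $\S_q^{\otimes n}$ is transitive. Items (i) and (ii) now follow from Proposition \ref{P:circle}(iii).

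For (iii), let $q$ have order $2m$, so that $q^m=-1$. Proposition \ref{P:circle} gives $\W_q^{\otimes m}\to\W_{-1}\to\I_2$. The graph $\I_2$ is a key for $\sltwo$, so by Proposition \ref{P:lock}(ii),
\[
\D\otimes\I_2\to\I_{2d}=\I_d\otimes\I_2.
\]
The key is thus returned and can be used again. By induction, $\D^{\otimes n}\otimes\I_2\to\I_{d^n}\otimes\I_2$ for all $n$. Therefore
\[
\S_q^{\otimes(n+m)}\to\D^{\otimes n}\otimes\W_q^{\otimes m}\to\D^{\otimes n}\otimes\I_2\to\I_{2d^n}.
\]
Letting $n\to\infty$ gives $Q_0(\S_q)\geq\log d$.
\end{proof}

To speak of semialgebraic sets of graphs, we identify a subspace of $M_N$ with the Hilbert--Schmidt orthogonal projection onto it.

\begin{corollary}\label{C:fixed}
Let $d\geq2$.
\begin{enumerate}
\item For every $n$ there is a graph $\S\subseteq M_{4d+8}$ with $\alpha(\S^{\otimes n})=1$ and $Q_0(\S)\geq\log d$.
\item The set of graphs $\S\subseteq M_{4d+8}$ with $C_0(\S)=0$ is not semialgebraic.
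\end{enumerate}
\end{corollary}

\begin{proof}
There are infinitely many roots of unity of even order, so (i) follows from items (i) and (iii) of Theorem \ref{T:fixed}.

For (ii), note that the matrices $w_s(q)$ are orthogonal and have constant norms for $q\in\bT$. Hence the projection onto $\S_q$ is a polynomial in $q$ and $\bar q$. If the set in (ii) were semialgebraic, then $\{q\in\bT:C_0(\S_q)=0\}$ would be a finite union of points and arcs. However, by Theorem \ref{T:fixed}, both this set and its complement are dense in $\bT$.
\end{proof}

\begin{remark}
Corollary \ref{C:fixed} shows that positivity of $C_0$ cannot be tested on a number of uses depending only on the input dimension. It does not show that positivity is undecidable for rational graphs, and we leave that question open.
\end{remark}

\end{document}
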